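\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\Hom}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\mSpec}{\mathrm{mSpec}}
\newcommand{\Var}{\mathrm{V}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
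\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Jcal}{\mathcal{J}}

\title{Gluing compactly generated t-structures via residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrbek, Hu and Zhu proved that compactly generated t-structures over a commutative ring $R$ correspond to compatible families of such t-structures over the local rings $R_\mm$, and that compact generation of a homotopically smashing t-structure is a stalk-local property. We give a short and elementary proof of both results. It rests on a single application of Zorn's lemma, which shows that residue fields detect the perfect complexes in the aisle. The classification by Thomason filtrations, on which the original proof depends, comes out of the same argument. We also recover the stalk-locality of the (Semistable) Telescope Conjecture and the gluing of cosilting objects of cofinite type.
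\end{abstract}
\maketitle

\section{Introduction}

Among the t-structures \cite{BBD} in the derived category $\Der(R)$ of a commutative ring, the compactly generated ones are governed by the geometry of $\Spec(R)$. They correspond to decreasing filtrations by Thomason subsets. This is due to Alonso Tarr\'io, Jerem\'ias L\'opez and Saor\'in \cite{AJS10} for noetherian rings and to Hrbek \cite{Hr20} in general, and it extends the work of Hopkins, Neeman \cite{Ne92} and Thomason \cite{Th97} on thick subcategories. The classification has since been carried over to algebraic spaces \cite{HLP}, and \cite{HHL} contains another approach for noetherian schemes.

The homotopically smashing t-structures of \cite{SSV} form a wider class. The Semistable Telescope Conjecture (STC) asks whether they are all compactly generated, and the Telescope Conjecture (TC) asks the same of the stable ones. Both hold over noetherian rings \cite{Ne92,HN21}, and both fail in general \cite{Ke94}. Motivated by the gluing of cotilting modules in \cite{TS14}, Hrbek, Hu and Zhu \cite{HHZ} showed how to glue compactly generated t-structures from their localizations at maximal ideals, and proved that (TC) and (STC) are stalk-local.

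The proof in \cite{HHZ} starts from the classification theorem of \cite{Hr20}. It further uses the definability of homotopically smashing coaisles \cite{SS23}, the theory of purity \cite{La20,AMV17}, a second aisle defined by supports of cohomology, injective envelopes of direct limits, and the classification of hereditary torsion pairs of finite type \cite{GP08}. Our aim is a proof that needs none of these. Apart from textbook algebra, the only result we quote in a proof is that a set of compact objects generates a t-structure.

We prove the following statements, for an arbitrary commutative ring $R$.
\begin{enumerate}
\item[(1)] Localization is a bijection from (non-degenerate) compactly generated t-structures in $\Der(R)$ to compatible families of (non-degenerate) compactly generated t-structures in the categories $\Der(R_\mm)$. This is Theorem~\ref{thm_glue}, the main theorem \cite[Theorem 3.15]{HHZ}.
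\item[(2)] A homotopically smashing t-structure is compactly generated if and only if its localizations at all maximal ideals are. Hence (TC) and (STC) are stalk-local. These are Proposition~\ref{prop_local} and Theorem~\ref{thm_tc}; see \cite[Proposition 3.13, Theorem 4.5]{HHZ}.
\item[(3)] Cosilting objects of cofinite type are glued from their colocalizations by taking the product. This is Theorem~\ref{thm_cosilting}; see \cite[Theorem 5.15]{HHZ}.
\end{enumerate}

All the work is done in Proposition~\ref{prop_key}. Given a perfect complex $S$, we consider the ideals $J$ for which $S/JS$ is not in the aisle. They are closed under directed unions, and a maximal one is a prime whose residue field detects the failure. Applied to the zero ideal, this gives the uniqueness part of the classification. Applied to a prime ideal, it produces the finitely generated ideals required by the Thomason condition.

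Several ingredients are borrowed. Recording which shifted residue fields lie in the coaisle is an idea from \cite[\S 2]{HN21} and \cite[Lemma 3.7]{HHZ}. The ``maximal implies prime'' step is an instance of the Prime Ideal Principle of Lam and Reyes \cite{LR08}, and directed unions are handled by a reduced product, a standard device of model theory. For stable t-structures, Hrbek \cite{Hr25} relates (TC) to residue fields by means of tensor nilpotence, and Proposition~\ref{prop_key} plays a comparable role here. The contribution of this paper is that proposition and the route it gives to (1)--(3).

\medskip
\textbf{Notation.} Subcategories are full and replete, and complexes are graded cohomologically. An unadorned $\Hom$ is the $R$-module of morphisms in $\Der(R)$. We write $\kappa(\pp)$ for the residue field at a prime $\pp$ and $\Var(I)$ for the set of primes containing an ideal $I$. The letter $\mm$ always ranges over the set $\mSpec(R)$ of maximal ideals. We identify $\Spec(R_\mm)$ with the set of primes of $R$ contained in $\mm$.

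\section{Preliminaries}

We regard $\Der(R_\pp)$ as the subcategory of $\Der(R)$ formed by those $Y$ for which $Y \to Y_\pp = Y \otimes_R R_\pp$ is an isomorphism. Its inclusion has the left adjoint $Y \mapsto Y_\pp$ and the right adjoint $Y \mapsto Y^\pp = \RHom_R(R_\pp,Y)$. Products in $\Der(R)$ are computed termwise, and direct limits are always taken in the category of complexes.

A compact object $S$ of $\Der(R)$ will always be represented by a bounded complex of finitely generated projective modules. Morphisms out of $S$ are then homotopy classes of chain maps, so that
\begin{equation}\label{eq_compact}
\Hom(S,\varinjlim Y_i) \cong \varinjlim \Hom(S,Y_i), \qquad \Hom(S,Y_\pp) \cong \Hom(S,Y)_\pp .
\end{equation}

\subsection{t-structures}
For a class of objects $\Ccal$, let $\Ccal^{\perp_0}$ and ${}^{\perp_0}\Ccal$ be its right and left orthogonals with respect to $\Hom$. A \emph{t-structure} $(\Ucal,\Vcal)$ consists of an \emph{aisle} $\Ucal \supseteq \Ucal[1]$ and a \emph{coaisle} $\Vcal \supseteq \Vcal[-1]$ such that $\Hom(\Ucal,\Vcal)=0$ and every object $Y$ fits into a \emph{truncation triangle}
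$$U \to Y \to V \to U[1], \qquad U \in \Ucal,\ V \in \Vcal.$$
This triangle is unique up to isomorphism. We have $\Ucal = {}^{\perp_0}\Vcal$ and $\Vcal = \Ucal^{\perp_0}$, so both classes are closed under extensions and summands, and $\Vcal$ is closed under products. The t-structure is
\begin{itemize}
\item \emph{stable} if $\Vcal[1] \subseteq \Vcal$;
\item \emph{non-degenerate} if $\bigcap_n \Ucal[n] = 0 = \bigcap_n \Vcal[n]$;
\item \emph{homotopically smashing} if $\Vcal$ is closed under direct limits;
\item \emph{compactly generated} if $\Vcal = \Scal^{\perp_0}$ for a set $\Scal$ of compact objects.
\end{itemize}
By \eqref{eq_compact}, the last property implies the one before it. We quote the following standard existence result.

\begin{theorem}[{\cite[Proposition 3.2]{AJS03}}]\label{thm_exist}
If $\Scal$ is a set of compact objects with $\Scal[1] \subseteq \Scal$, then $\Scal^{\perp_0}$ is the coaisle of a t-structure.
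\end{theorem}

\subsection{Localization}
The next two lemmas are well known; compare \cite[\S 2]{Hr20} and \cite[Lemmas 3.4 and 3.5]{HHZ}. We write $\Ccal_\pp = \{Y_\pp \mid Y \in \Ccal\}$.

\begin{lemma}\label{lem_tensor}
Let $(\Ucal,\Vcal)$ be a t-structure and $M$ an $R$-module. Then $M \otimes^{\mathbf L}_R U \in \Ucal$ for all $U \in \Ucal$, and $\RHom_R(M,V) \in \Vcal$ for all $V \in \Vcal$.
\end{lemma}
\begin{proof}
Since $\Ucal[1] \subseteq \Ucal$, the cohomology of $\RHom_R(U,V)$ lies in positive degrees. Hence
$$\Hom(M \otimes^{\mathbf L}_R U,V) \cong \Hom(U,\RHom_R(M,V)) \cong \Hom(M,\RHom_R(U,V)) = 0. \qedhere$$
\end{proof}

\begin{lemma}\label{lem_loc}
Let $(\Ucal,\Vcal)$ be a homotopically smashing t-structure in $\Der(R)$.
\begin{enumerate}
\item[(i)] For every prime $\pp$ we have $\Ucal_\pp = \Ucal \cap \Der(R_\pp)$ and $\Vcal_\pp = \Vcal \cap \Der(R_\pp)$. These form a homotopically smashing t-structure in $\Der(R_\pp)$, which is stable or compactly generated whenever $(\Ucal,\Vcal)$ is.
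\item[(ii)] $\Ucal = \{Y \mid Y_\mm \in \Ucal_\mm \text{ for all } \mm\}$ and $\Vcal = \{Y \mid Y_\mm \in \Vcal_\mm \text{ for all } \mm\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): We have $\Ucal_\pp \subseteq \Ucal$ by Lemma~\ref{lem_tensor}. We have $\Vcal_\pp \subseteq \Vcal$ because the flat module $R_\pp$ is a direct limit of finitely generated free modules. This gives the two equalities, and shows that localization preserves truncation triangles. So $(\Ucal_\pp,\Vcal_\pp)$ is a t-structure, and it inherits closure of the coaisle under direct limits and under $[1]$. If $\Vcal = \Scal^{\perp_0}$, then $\Vcal_\pp = (\Scal_\pp)^{\perp_0}$ in $\Der(R_\pp)$ by adjunction.

(ii): An object lies in $\Ucal$ or in $\Vcal$ exactly when the opposite term of its truncation triangle vanishes. Vanishing can be tested at maximal ideals.
\end{proof}

\subsection{Thomason filtrations}
A subset of $\Spec(R)$ is \emph{Thomason} if it is a union of sets $\Var(I)$ with $I$ finitely generated. Such a subset is \emph{specialization closed}, that is, it contains $\Var(\pp)$ whenever it contains $\pp$. A \emph{Thomason filtration} is a sequence $(X_n \mid n \in \Z)$ of Thomason subsets with $X_n \supseteq X_{n+1}$.

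For a finitely generated ideal $I$, let $K(I)$ be the Koszul complex on a chosen finite generating sequence, placed in degrees $\leq 0$. The complex $K(I) \otimes_R \kappa(\pp)$ is acyclic if $\pp \notin \Var(I)$, and has $H^0 = \kappa(\pp)$ if $\pp \in \Var(I)$.

\section{Residue fields and t-structures}

\begin{definition}
For a t-structure $(\Ucal,\Vcal)$ in $\Der(R)$ and $n \in \Z$, put
$$X_n(\Vcal) = \{\pp \in \Spec(R) \mid \kappa(\pp)[-n] \notin \Vcal\}.$$
\end{definition}

These sets decrease with $n$, since $\Vcal[-1] \subseteq \Vcal$. If the t-structure is homotopically smashing, Lemma~\ref{lem_loc}(i) gives
\begin{equation}\label{eq_trace}
X_n(\Vcal_\mm) = X_n(\Vcal) \cap \Spec(R_\mm).
\end{equation}

\subsection{Detection by residue fields}

\begin{proposition}\label{prop_key}
Let $(\Ucal,\Vcal)$ be a homotopically smashing t-structure, $S$ a compact object and $I$ an ideal. Assume that
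$$\Hom(S,\kappa(\pp)[-n]) = 0 \quad \text{for all } n \in \Z \text{ and } \pp \in \Var(I) \setminus X_n(\Vcal).$$
Then $S/I'S \in \Ucal$ for some finitely generated ideal $I' \subseteq I$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of ideals $J$ with $S/JS \notin \Ucal$. A \emph{witness} for an ideal $J$ is a complex $W$ of $R/J$-modules such that $W \in \Vcal$ and $\Hom(S,W) \neq 0$. An ideal with a witness lies in $\Sigma$, since every chain map $S \to W$ factors through $S/JS$. Conversely, if $J \in \Sigma$, choose $V \in \Vcal$ with $\Hom(S/JS,V) \neq 0$. Then $W = \RHom_R(R/J,V)$ is a witness, by Lemma~\ref{lem_tensor} and the adjunction $\Hom(S,W) \cong \Hom(S/JS,V)$.

\emph{Step 1: $\Sigma$ is closed under directed unions.} Let $\Jcal \subseteq \Sigma$ be directed, and choose a witness $W_J$ for each $J \in \Jcal$. Put
$$W = \varinjlim_{J \in \Jcal}\ \prod_{L \in \Jcal,\ L \supseteq J} W_L,$$
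where the transition maps are the projections. Then $W \in \Vcal$. The $J$-th product and all later ones are annihilated by $J$, so $W$ is annihilated by $\bigcup \Jcal$. By \eqref{eq_compact}, any family of non-zero morphisms $S \to W_L$, $L \in \Jcal$, defines a non-zero element of $\Hom(S,W)$. Thus $W$ is a witness for $\bigcup \Jcal$.

Now suppose that the conclusion fails, so that all finitely generated ideals contained in $I$ lie in $\Sigma$. By Step 1 we have $I \in \Sigma$. By Step 1 and Zorn's lemma, $I$ is contained in a maximal element $\pp$ of $\Sigma$.

\emph{Step 2: $\pp$ is prime.} Clearly $\pp \neq R$. For $f \notin \pp$ consider the exact sequence of complexes
\begin{equation}\label{eq_colon}
0 \to S/(\pp:f)S \xrightarrow{\ f\ } S/\pp S \to S/(\pp + fR)S \to 0.
\end{equation}
The last term lies in $\Ucal$ by maximality, and the middle term does not. Hence the first term does not either, and maximality forces $(\pp:f) = \pp$.

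\emph{Step 3: $\kappa(\pp)$ violates the assumption.} Choose $V \in \Vcal$ with $\Hom(S/\pp S,V) \neq 0$, and let $W = \RHom_R(R/\pp,V)$ be the associated witness. Applying $\Hom(-,V)$ to \eqref{eq_colon} shows that every $f \notin \pp$ acts injectively on $\Hom(S/\pp S,V) \cong \Hom(S,W)$. Therefore $\Hom(S,W_\pp) \neq 0$ by \eqref{eq_compact}. Being a complex of $\kappa(\pp)$-vector spaces, $W_\pp$ is a coproduct of shifts of $\kappa(\pp)$, and these summands lie in $\Vcal$ because $W_\pp$ does. The compact object $S$ has a non-zero map to one of them. As $\pp \in \Var(I)$, this is a contradiction.
\end{proof}

\begin{corollary}\label{cor_key}
Let $(\Ucal,\Vcal)$ be a homotopically smashing t-structure.
\begin{enumerate}
\item[(i)] A compact object $S$ lies in $\Ucal$ if and only if $\Hom(S,\kappa(\pp)[-n]) = 0$ for all $n \in \Z$ and $\pp \notin X_n(\Vcal)$.
\item[(ii)] If $X_n(\Vcal)$ is specialization closed, then it is Thomason.
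\end{enumerate}
\end{corollary}
\begin{proof}
(i): Necessity is clear. Sufficiency is Proposition~\ref{prop_key} for $I = 0$.

(ii): Let $\pp \in X_n(\Vcal)$, so that $\Var(\pp) \subseteq X_n(\Vcal)$. Proposition~\ref{prop_key} applies to $S = R[-n]$ and $I = \pp$. It yields a finitely generated ideal $I' \subseteq \pp$ with $(R/I')[-n] \in \Ucal$. For every $\qq \in \Var(I')$ the map $R/I' \to \kappa(\qq)$ is non-zero, so $\kappa(\qq)[-n] \notin \Vcal$. Hence $\pp \in \Var(I') \subseteq X_n(\Vcal)$.
\end{proof}

\subsection{Classification of compactly generated t-structures}
We can now reprove the main theorem of \cite{Hr20}.

\begin{theorem}\label{thm_class}
The assignment $(\Ucal,\Vcal) \mapsto (X_n(\Vcal) \mid n \in \Z)$ is a bijection from compactly generated t-structures in $\Der(R)$ to Thomason filtrations of $\Spec(R)$. Its inverse sends $(X_n)$ to the t-structure with coaisle
$$\{K(I)[-i] \mid i \in \Z,\ I \text{ finitely generated},\ \Var(I) \subseteq X_i\}^{\perp_0}.$$
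\end{theorem}
\begin{proof}
For compact $S$, the space $\Hom(S,\kappa(\pp)[-n])$ is the $\kappa(\pp)$-dual of $H^n(S \otimes_R \kappa(\pp))$. So if $\Vcal = \Scal^{\perp_0}$ for a set $\Scal$ of compact objects, then
\begin{equation}\label{eq_fibres}
X_n(\Vcal) = \bigcup_{S \in \Scal} \{\pp \mid H^n(S \otimes_R \kappa(\pp)) \neq 0\}.
\end{equation}
Let $\pp \subseteq \qq$. The differentials of $S_\qq$ are matrices over $R_\qq$, and their ranks over $\kappa(\qq)$ are at most their ranks over $\kappa(\pp)$. Hence $\dim H^n(S \otimes_R \kappa(\qq)) \geq \dim H^n(S \otimes_R \kappa(\pp))$. Thus $X_n(\Vcal)$ is specialization closed, and it is Thomason by Corollary~\ref{cor_key}(ii).

By Corollary~\ref{cor_key}(i), the filtration determines the compact objects of $\Ucal$. Their right orthogonal is $\Vcal$, so the assignment is injective.

Finally, let $(X_n)$ be a Thomason filtration. The set of shifted Koszul complexes in the statement is closed under $[1]$, so its right orthogonal $\Vcal$ is a coaisle by Theorem~\ref{thm_exist}. The contribution of $K(I)[-i]$ to \eqref{eq_fibres} is empty if $i<n$, equals $\Var(I)$ if $i=n$, and is contained in $\Var(I) \subseteq X_i \subseteq X_n$ if $i>n$. Therefore $X_n(\Vcal) = X_n$.
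\end{proof}

\subsection{Local-global property of compact generation}

\begin{proposition}\label{prop_local}
A homotopically smashing t-structure $(\Ucal,\Vcal)$ in $\Der(R)$ is compactly generated if and only if $(\Ucal_\mm,\Vcal_\mm)$ is compactly generated in $\Der(R_\mm)$ for every $\mm$.
\end{proposition}
\begin{proof}
One direction is contained in Lemma~\ref{lem_loc}(i). For the other, note that any inclusion of primes $\pp \subseteq \qq$ takes place in some $\Spec(R_\mm)$. Hence $X_n(\Vcal)$ is specialization closed, by \eqref{eq_trace} and Theorem~\ref{thm_class} over $R_\mm$. It is Thomason by Corollary~\ref{cor_key}(ii).

Let $(\Ucal',\Vcal')$ be the compactly generated t-structure with $X_n(\Vcal') = X_n(\Vcal)$ for all $n$. By \eqref{eq_trace}, the compactly generated coaisles $\Vcal'_\mm$ and $\Vcal_\mm$ have the same filtration, so they coincide. Lemma~\ref{lem_loc}(ii) gives $\Vcal = \Vcal'$.
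\end{proof}

\subsection{Gluing}
The following is the compatibility condition of \cite[Definitions 3.9 and 3.14]{HHZ}.

\begin{definition}
A family of Thomason subsets $X(\mm) \subseteq \Spec(R_\mm)$ is \emph{compatible} if $\bigcup_\mm X(\mm)$ is Thomason in $\Spec(R)$ and
\begin{equation}\label{eq_dagger}\tag{$\dagger$}
X(\mm) \cap \Spec(R_{\mm'}) = X(\mm') \cap \Spec(R_\mm) \quad \text{for all } \mm,\mm' \in \mSpec(R).
\end{equation}
A family of compactly generated t-structures $(\Ucal(\mm),\Vcal(\mm))$ in $\Der(R_\mm)$ is \emph{compatible} if, for every $n$, the sets $X_n(\Vcal(\mm))$ form a compatible family.
\end{definition}

\begin{theorem}\label{thm_glue}
Let $R$ be a commutative ring. The assignment
$$(\Ucal,\Vcal) \mapsto \{(\Ucal_\mm,\Vcal_\mm) \mid \mm \in \mSpec(R)\}$$
is a bijection between
\begin{enumerate}
\item[(i)] compactly generated t-structures in $\Der(R)$, and
\item[(ii)] compatible families of compactly generated t-structures in the categories $\Der(R_\mm)$.
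\end{enumerate}
It restricts to a bijection between the non-degenerate t-structures in {\rm (i)} and the families in {\rm (ii)} all of whose members are non-degenerate.
\end{theorem}
\begin{proof}
The localizations are compactly generated by Lemma~\ref{lem_loc}(i). By \eqref{eq_trace}, the sets $X_n(\Vcal_\mm)$ satisfy \eqref{eq_dagger}, and their union is the Thomason set $X_n(\Vcal)$. So the assignment is well defined. It is injective by Lemma~\ref{lem_loc}(ii).

Given a compatible family $\{(\Ucal(\mm),\Vcal(\mm))\}$, the sets $X_n = \bigcup_\mm X_n(\Vcal(\mm))$ form a Thomason filtration. Let $(\Ucal,\Vcal)$ be the associated compactly generated t-structure. By \eqref{eq_trace} and \eqref{eq_dagger},
$$X_n(\Vcal_\mm) = X_n \cap \Spec(R_\mm) = X_n(\Vcal(\mm)).$$
Theorem~\ref{thm_class} over $R_\mm$ gives $\Vcal_\mm = \Vcal(\mm)$, which proves surjectivity.

For the last claim, let $\Ccal$ be either $\Ucal$ or $\Vcal$. By Lemma~\ref{lem_loc}(i), the class $\bigcap_n \Ccal[n]$ is closed under localization, and its intersection with $\Der(R_\mm)$ is $\bigcap_n \Ccal_\mm[n]$. It is therefore zero if and only if $\bigcap_n \Ccal_\mm[n] = 0$ for every $\mm$.
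\end{proof}

\section{Stalk-locality of the Telescope Conjecture}

We say that $\Der(R)$ satisfies \emph{(STC)} if all its homotopically smashing t-structures are compactly generated, and \emph{(TC)} if all the stable ones among them are.

\begin{lemma}\label{lem_extend}
If $(\Ucal,\Vcal)$ is a homotopically smashing t-structure in $\Der(R_\pp)$, then $\Vcal$ is also the coaisle of a homotopically smashing t-structure in $\Der(R)$.
\end{lemma}
\begin{proof}
Put $\Ucal' = \{Y \in \Der(R) \mid Y_\pp \in \Ucal\}$. Then $\Ucal'[1] \subseteq \Ucal'$, and $\Hom(\Ucal',\Vcal) = 0$ by adjunction. For $Y \in \Der(R)$, let $Y_\pp \to V$ be the truncation map with respect to $(\Ucal,\Vcal)$. Complete the composite $Y \to Y_\pp \to V$ to a triangle $U' \to Y \to V \to U'[1]$. Localizing it at $\pp$ shows that $U' \in \Ucal'$, so $(\Ucal',\Vcal)$ is a t-structure.

If $(Y_i)$ is a direct system of complexes of $R$-modules lying in $\Vcal$, then the maps $Y_i \to (Y_i)_\pp$ are quasi-isomorphisms. Hence $\varinjlim Y_i \cong \varinjlim (Y_i)_\pp \in \Vcal$.
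\end{proof}

\begin{theorem}\label{thm_tc}
Let $R$ be a commutative ring. Each of {\rm (TC)} and {\rm (STC)} holds in $\Der(R)$ if and only if it holds in $\Der(R_\mm)$ for every maximal ideal $\mm$.
\end{theorem}
\begin{proof}
The local statements imply the global one by Lemma~\ref{lem_loc}(i) and Proposition~\ref{prop_local}. Conversely, by Lemma~\ref{lem_extend}, every (stable) homotopically smashing t-structure in $\Der(R_\mm)$ is the localization of a (stable) homotopically smashing t-structure in $\Der(R)$. Localization preserves compact generation by Lemma~\ref{lem_loc}(i).
\end{proof}

\begin{remark}
The consequences drawn in \cite[\S 4]{HHZ} follow as they do there. With \cite[Theorem 1.1]{HN21}, one gets (STC) for rings whose local rings are noetherian. With the affine-locality theorem of Balmer and Favi \cite{BF11}, one gets the stalk-locality of the $\otimes$-Telescope Conjecture for quasi-compact and quasi-separated schemes.
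\end{remark}

\section{Cosilting objects}

For an object $C$, let ${}^{\perp_{\leq 0}}C$ and ${}^{\perp_{>0}}C$ consist of those $Y$ with $\Hom(Y,C[i]) = 0$ for all $i \leq 0$ and for all $i>0$, respectively. We call $C$ \emph{cosilting of cofinite type} if $({}^{\perp_{\leq 0}}C,{}^{\perp_{>0}}C)$ is a compactly generated t-structure. Two such objects are \emph{equivalent} if their t-structures agree. A family of such objects $C(\mm) \in \Der(R_\mm)$ is \emph{compatible} if the family of their t-structures is, and families are compared member by member.

\begin{theorem}\label{thm_cosilting}
The assignments $C \mapsto \{C^\mm\}$ and $\{C(\mm)\} \mapsto \prod_\mm C(\mm)$ induce mutually inverse bijections between equivalence classes of cosilting objects of cofinite type in $\Der(R)$ and equivalence classes of compatible families of cosilting objects of cofinite type.
\end{theorem}
\begin{proof}
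Let $C$ induce the compactly generated t-structure $(\Ucal,\Vcal)$. For $Y \in \Der(R_\mm)$ we have $\Hom(Y,C^\mm[i]) \cong \Hom(Y,C[i])$. By Lemma~\ref{lem_loc}(i), the object $C^\mm$ induces $(\Ucal_\mm,\Vcal_\mm)$ in $\Der(R_\mm)$.

Conversely, let $\{C(\mm)\}$ be a compatible family, and let $(\Ucal,\Vcal)$ be glued from its t-structures by Theorem~\ref{thm_glue}. For $C = \prod_\mm C(\mm)$ and $Y \in \Der(R)$ we have
$$\Hom(Y,C[i]) \cong \prod_\mm \Hom(Y_\mm,C(\mm)[i]).$$
Lemma~\ref{lem_loc}(ii) now gives $({}^{\perp_{\leq 0}}C,{}^{\perp_{>0}}C) = (\Ucal,\Vcal)$. So both assignments are well defined, and on the induced t-structures they act as the bijection of Theorem~\ref{thm_glue} and its inverse.
\end{proof}

\end{document}
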